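# Tight Bounds for Bounded Weighted Edit Distance over Small Alphabets

Claude

*Autonomous unpublished manuscript*

## Abstract

The weighted edit distance of two strings is the least total cost of insertions, deletions, and substitutions that turn one into the other. For strings of length $n$ at distance $k$, where every edit costs at least one, Cassis, Kociumaka, and Wellnitz (FOCS'23) compute it in time $\widetilde O(n+\sqrt{nk^3})$. Their matching lower bound for $\sqrt n\le k\le n$ uses $\Theta(k)$ letters and rests on the APSP Hypothesis, which has since been refuted. They asked whether simple weight functions, in particular those over constant-size alphabets, admit faster algorithms.

We show that a small alphabet does not help. Under the Strong Exponential Time Hypothesis, the bound $\sqrt{nk^3}$ is optimal for $\sqrt n\le k\le n$, up to subpolynomial factors, already for metrics on nine letters with $O(\log n)$-bit values.

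We also study weight functions that are fixed in advance. For every fixed real metric, we give an exact deterministic algorithm with running time $\widetilde O(n+k^{2+o(1)})$. The same bound holds over any alphabet for a uniform gap cost and arbitrary real substitution costs. Without the triangle inequality, fixed weight functions can be almost as hard as general ones: for every $\eta>0$, one of them conditionally admits no $O(n+k^{2.5-\eta})$-time algorithm.

## 1 Introduction

The edit distance of two strings of length $n$ can be computed in $O(n^2)$ time. Under the Strong Exponential Time Hypothesis (SETH), the exponent is optimal even for binary strings [BI18, BK15]. Similar strings can be compared faster: if the distance is $k$, the algorithm of Landau and Vishkin [LV88] takes $O(n+k^2)$ time.

In applications, the cost of an edit depends on the letters involved. A weight function $w$ on $\Sigma\cup\{\varepsilon\}$ charges $w(a,b)$ for a substitution, $w(a,\varepsilon)$ for a deletion, and $w(\varepsilon,b)$ for an insertion. It is *normalized* if $w(a,a)=0$ and all other values are at least one. For such weights, Das, Gilbert, Hajiaghayi, Kociumaka, and Saha [DGH+23] compute the distance $k=\mathsf{ed}^w(X,Y)$ in time $O(n+k^5)$. Cassis, Kociumaka, and Wellnitz [CKW23] improved this to $\widetilde O(n+\sqrt{nk^3})$ and gave a matching reduction from All-Pairs Shortest Paths (APSP) for $\sqrt n\le k\le n$.

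That reduction stores a matrix in the weight function, so it needs $\Theta(k)$ letters. Scoring schemes for biological sequences or text have a few dozen letters at most. For such alphabets, the known lower bound is the $k^{2-o(1)}$ inherited from unit costs. This leaves the following question from [CKW23, Section 2.3].

> *Which simple weight functions avoid the $\sqrt{nk^3}$ barrier? In particular, does a constant-size alphabet suffice?*

### 1.1 Our Results

We first show that the problem keeps its full hardness on nine letters. The APSP Hypothesis is now known to be false [AVW26]. Our reductions start from the $d$-Orthogonal Vectors ($d$-OV) Hypothesis, a consequence of SETH that we recall in Section 5.

**Main Theorem 1.** *Let $\eta>0$ and $0.5\le\kappa\le1$. Assuming the $d$-OV Hypothesis, no algorithm decides $\mathsf{ed}^w(X,Y)\le k$ in time $O(n^{0.5+1.5\kappa-\eta})$, given strings $X,Y$ of length at most $n$ over nine letters, a normalized weight function $w$, and a threshold $k\le n^\kappa$.*

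*This holds even if $w$ is a metric whose values are rationals in $[0,3]$ with a common $O(\log n)$-bit denominator.*

In these instances, some triangle inequalities are almost, but not exactly, tight. Our second result shows that hard metrics must have this feature. For $0<\delta\le1$, call a normalized weight function *$\delta$-separated* if inserting and deleting a letter $a$ have the same *gap cost* $g(a)$, and

$$w(a,b)-|g(a)-g(b)|\in\{0\}\cup[\delta,\infty)\qquad\text{for all }a,b\in\Sigma .$$

**Main Theorem 2.** *Given strings $X,Y$ of length at most $n$ and oracle access to a $\delta$-separated real weight function $w$, we can deterministically compute $k=\mathsf{ed}^w(X,Y)$ and an optimal alignment in time $\widetilde O(n+k^{2+o(1)}/\delta)$.*

The parameter $\delta$ is a constant in each of the following cases:

- $w$ is a fixed normalized metric on a finite set $\Sigma\cup\{\varepsilon\}$;
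- all letters have the same gap cost, while the alphabet and the normalized substitution costs are arbitrary;
- $w$ comes from a linear gap penalty $\gamma>0$ and a fixed real scoring matrix $s$ with positive diagonal and $s(a,b)<\min\{s(a,a),s(b,b)\}$ for $a\ne b$. Here, up to scaling, $g(a)=\gamma+\frac12s(a,a)$ and $w(a,b)=\frac12(s(a,a)+s(b,b))-s(a,b)$.

Every fixed rational weight function also admits an $\widetilde O(n+k^2)$-time algorithm [GK25], so one might expect all fixed weight functions to be easy. They are not.

**Main Theorem 3.** *For every $\eta>0$, there is a fixed symmetric normalized weight function $w$, with algebraic values and over a finite alphabet, with the following property. Assuming the $d$-OV Hypothesis, for every $0.5\le\kappa\le1$, no algorithm decides $\mathsf{ed}^w(X,Y)\le k$ in time $O(n^{0.5+1.5\kappa-\eta})$, given strings of length at most $n$ and a rational threshold $k\le n^\kappa$.*

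The table lists the conditionally optimal exponent of $k$ at $n=k^2$, taken as a supremum over each class. To our knowledge, the last three entries were only known to lie between $2$ and $2.5$.

| Weights over a constant-size alphabet | Exponent | Source |
|---|---|---|
| fixed, rational | $2$ | [GK25] |
| fixed, real, metric | $2$ | Main Theorem 2 |
| fixed, real | $2.5$ | Main Theorem 3 |
| $O(\log n)$-bit, metric | $2.5$ | Main Theorem 1 |

### 1.2 Related Work

Gorbachev and Kociumaka [GK25] achieve time $\widetilde O(n+\min\{W,\sqrt k\}\,k^2)$ for integer weights up to $W$. Wang [Wan26] achieves $O(n+k^2)$ for all integer metrics. For real weights, these results give approximations through rounding, and Gorbachev [Gor26] obtains a $(1+\epsilon)$-approximation in time $\widetilde O(n+k^2/\sqrt\epsilon)$. Boneh, Gorbachev, and Kociumaka [BGK25] study the dynamic version of the bounded problem.

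## 2 Technical Overview

### 2.1 An Algorithm for Separated Weights

The Landau–Vishkin algorithm records how far an alignment can advance for each cost and each diagonal. Wang [Wan26] replaces the diagonal by the difference between the total gap costs of the two prefixes. With real weights, both quantities take too many values.

We call a path *free* if its cost equals the absolute change in this difference. Under unit costs, a path of matches and insertions is an example. We show that every optimal alignment of prefixes ends with a free path that starts at one of $O(k^2/\delta)$ special vertices. A coarse Landau–Vishkin table locates these vertices, and we store exact distances only for them.

Free paths can be found by greedy subsequence matching. We speed up this matching with the self-edit distance and the box decompositions of [CKW23].

### 2.2 Conditional Lower Bounds

**Lane programs.** As in [CKW23], we build a batch of similar instances and then combine them. Our instances are *lane programs*, in which a route drifts across numbered lanes and pays tolls. The tolls have only two finite prices, up to sign, which keeps the alphabet small.

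**Prisms.** Consecutive programs differ in few places, yet they must steer routes very differently. We charge $\lambda y$ when a route enters in lane $y$ and refund $\lambda y'$ when it leaves in lane $y'$. In between, the route crosses gadgets whose cost is convex in the displacement. The value $\lambda$ then selects the displacement in all gadgets at once. Auxiliary costs play a similar role in [AD16, CKW23], where many distinct weights are available.

For a tight bound, a gadget with $\ell$ slopes must have length close to $\ell$. With two prices, spelling out each slope separately takes far too many tolls. Our main new gadget, the *prism*, shares each long run of tolls among all slopes constructed so far. Each level of its recursion multiplies the number of slopes by $M$ and the length by only $O(M)$.

**Reading vectors.** A route with start $j$ and displacement $i$ is at position $j+ti$ after $t$ prisms. Periodic obstacles can therefore inspect $j\bmod p$ and $(j+i)\bmod p$ repeatedly. These residues, for several primes $p$, select vectors of the $d$-OV instance.

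### 2.3 Open Problems

We do not know whether Main Theorem 1 holds for four or two letters, or whether a single fixed weight function attains the exponent $2.5$ exactly. For $k<\sqrt n$, our lower bound is $k^{2.5-o(1)}$, which does not match the general algorithm.

### 2.4 Outline

Section 3 collects notation and known facts. Section 4 proves Main Theorem 2. Section 5 states our hypothesis, and Section 6 reduces $d$-OV to a batch of lane programs. Section 7 turns the batch into two strings and proves Main Theorems 1 and 3.

## 3 Preliminaries

We write $[a..b]$ and $[a..b)$ for integer intervals, and $[P]\in\{0,1\}$ for the truth value of a statement $P$. The notation $\widetilde O$ hides factors polylogarithmic in the input size.

**Alignments.** The *alignment graph* of $X$ and $Y$ has a vertex $(x,y)$ in each column $x\in[0..|X|]$ and row $y\in[0..|Y|]$, with rows numbered downward. Edges lead from $(x,y)$ to $(x+1,y)$, $(x,y+1)$, and $(x+1,y+1)$. Their costs are $w(X[x],\varepsilon)$, $w(\varepsilon,Y[y])$, and $w(X[x],Y[y])$, respectively. An edge of cost zero is a *match*, and any other edge is an *edit*.

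An *alignment* is a path from the origin $(0,0)$ to $(|X|,|Y|)$, and $\mathsf{ed}^w(X,Y)$ is the least cost of an alignment. We omit $w$ for unit costs, and we extend $g$ additively to strings. Our algorithm assumes polynomially bounded integer letters and unit-time arithmetic and comparisons on weights.

**Self-edit distance.** The value $\mathsf{selfed}(X)$ is the least number of edits in an alignment of $X$ with itself that uses no edge of the main diagonal.

**Fact 3.1** ([CKW23, Sections 4.1 and 4.2]).

1. *Self-edit distance is monotone under taking fragments and subadditive under concatenation. Moreover, $\mathsf{selfed}(Y)\le\mathsf{selfed}(X)+2\,\mathsf{ed}(X,Y)$.*
2. *If two alignments of $X$ and $Y$ share no diagonal edge, then $\mathsf{selfed}(X)$ is at most their total number of edits.*
3. *We can test $\mathsf{selfed}(X)\le k$ in time $O(|X|+k^2)$.*
4. *Let $\ell,k\in[1..|X|]$ and $\mathsf{selfed}(X)\le k$. In time $O(|X|+k^2)$, we can split $X$ into phrases with lengths in $[\ell..2\ell)$. Apart from at most $3k$ fresh phrases, each phrase equals an earlier phrase, its source, that starts at most $\max\{2\ell-1,k\}$ positions before it.*

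## 4 Faster Algorithms for Separated Weight Functions

In this section, $w$ is $\delta$-separated. After decreasing $\delta$ by a factor of at most two, we may assume that $1/\delta$ is an integer. Most of the work goes into the following special case.

**Lemma 4.1.** *Given an integer $k\ge\max\{2,\mathsf{ed}^w(X,Y),\mathsf{selfed}(X),\mathsf{selfed}(Y)\}$, we can compute an optimal alignment in time $\widetilde O(n+k^{2+o(1)}/\delta)$.*

We assume $|X|,|Y|>k$, since otherwise the standard dynamic program takes $O(k^2)$ time.

### 4.1 Free Paths and Their Starting Points

Set $\Delta(x,y)=g(Y[0..y))-g(X[0..x))$. For an edge $e$ from $u$ to $v$, define

$$w^+(e)=w(e)-(\Delta(v)-\Delta(u)),\qquad w^-(e)=w(e)+(\Delta(v)-\Delta(u)).$$

By separation, each of these values is zero or at least $\delta$. Vertical edges have $w^+=0$, horizontal edges have $w^-=0$, and both values vanish exactly on matches.

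A path is *$+$free* if $w^+$ vanishes on it, *$-$free* if $w^-$ does, and *free* in either case. A free path from $u$ to $v$ costs $|\Delta(v)-\Delta(u)|$.

Let $D(v)$ be the distance from the origin to $v$. Then $E^+=D-\Delta$ and $E^-=D+\Delta$ are the distances under $w^+$ and $w^-$. Both are nondecreasing along shortest paths from the origin.

**Lemma 4.2.**

1. *Going down a column, $E^+$ is nonincreasing and $E^-$ is nondecreasing.*
2. *If $v$ lies in the column of $z$ or to its right, then $E^+(v)\ge E^+(z)$ or $E^-(v)\ge E^-(z)$.*
3. *The endpoints of a match have the same value of $D$.*

*Proof.* The claim on $E^+$ holds because vertical edges are $+$free. If $v$ lies below $z$ in the same column, a shortest path to $v$ visits the row of $z$ at $z$ or to its left. Continuing horizontally from there gives $E^-(z)\le E^-(v)$.

For item 2, apply item 1 to a vertex in the column of $z$ on a shortest path to $v$. Item 3 follows from item 2, because a match costs nothing and preserves $\Delta$. ∎

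By item 3, every vertex has a *canonical* shortest path, which enters each of its vertices by a match whenever one exists. Let $\mathrm{root}(v)$ be the vertex reached from $v$ by following matches backward as far as possible. After linear-time preprocessing, one longest-common-suffix query finds it.

A *budget* is a pair $(p,q)\in(\delta\mathbb Z\times\mathbb Z)\cup(\mathbb Z\times\delta\mathbb Z)$ with $p,q\ge0$ and $p+q\le2k$. There are $O(k^2/\delta)$ budgets. Define

$$R(p,q)=\{v: E^+(v)\le p\text{ and }E^-(v)\le q\}.$$

This set contains the origin and all shortest paths to its members. Hence, the columns that meet it form an interval $[0..x_{p,q}]$. Let

$$C(p,q)=\{\mathrm{root}(v): v\text{ lies in column }x_{p,q}\text{ or }x_{p,q}+1,\ \ |2\Delta(v)-(q-p)|\le2\}.$$

Since $\Delta$ grows by at least one per row, $|C(p,q)|\le6$.

**Lemma 4.3.** *Suppose that $D(v)\le k$ and that a canonical path to $v$ is not free. Then there are a budget $(p,q)$ with $p+q<2D(v)$ and an edge $a\to u$ of the path such that $a\in R(p,q)$, $u\in C(p,q)$, and the path is free from $u$ onward.*

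*Proof.* Take the shortest suffix of the path that is not free, and let $e=(a\to u)$ be its first edge. Take the shortest prefix of this suffix that is not free. Let $e'$ be its last edge, possibly $e'=e$, and let $z$ be its endpoint.

If the part after $e$ is $+$free, then $w^+(e)>0$. By the choice of $e'$, every edge strictly between $e$ and $e'$ is then also $-$free, and hence a match. The same holds with the signs exchanged. Let $S$ be this run of matches starting at $u$; it may consist of $u$ alone. As $e$ is not a match and the path is canonical, every vertex of $S$ has root $u$.

The intervals $[E^+(a),E^+(z))$ and $[E^-(a),E^-(z))$ have length at least $\delta$. Their lengths sum to at least $2w(e)\ge2$, so one has length at least one. Their closures contain $E^+(u)$ and $E^-(u)$, respectively. We can thus choose $p$ in the first interval and $q$ in the second, one an integer and the other a multiple of $\delta$, such that

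$$|p-E^+(u)|\le1\qquad\text{and}\qquad|q-E^-(u)|\le1.$$

Then $p+q<2D(z)\le2D(v)$ and $a\in R(p,q)$.

By Lemma 4.2(2), column $x_{p,q}$ lies strictly left of $z$. It does not lie left of $a$. Therefore, $S$ has a vertex in column $x_{p,q}$ or $x_{p,q}+1$. At this vertex, $2\Delta=E^-(u)-E^+(u)$, which is within $2$ of $q-p$. Hence, $u\in C(p,q)$. ∎

### 4.2 A Data Structure for Free Paths

The *band* consists of the vertices with $|x-y|\le k$. It contains every vertex with $D\le k$.

**Lemma 4.4.** *We can maintain a set of pairs $(u,d_u)$, where $u$ is a band vertex, under insertions and the following queries for band vertices $v$:*

$$\mathsf{Eval}(v)=\min\{d_u+|\Delta(v)-\Delta(u)| : (u,d_u)\text{ is stored and a free path leads from }u\text{ to }v\}.$$

*A sequence of $t$ operations takes $\widetilde O(n+(k^2+t)k^{o(1)})$ time.*

*Proof.* We treat $+$free paths; exchanging the strings handles $-$free ones. Along a $+$free path, $y-x$ never decreases, so such a path between band vertices stays in the band.

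Let $\mathsf{first}(u,x)$ be the smallest row of a band vertex in column $x$ that $u$ reaches by a $+$free path. Let $\mathsf{last}(v,x)$ be the largest row of a band vertex in column $x$ that reaches $v$ in this way. Missing values are $\infty$ and $-\infty$, respectively. For any column $x$ between $u$ and $v$, a $+$free path from $u$ to $v$ exists if and only if $\mathsf{first}(u,x)\le\mathsf{last}(v,x)$.

We keep a balanced search tree for each column. To insert $(u,d_u)$, round the column of $u$ up to a multiple of each power of two. For each resulting column $x$, store $d_u-\Delta(u)$ under the key $\mathsf{first}(u,x)$. To query $v$, round its column down in the same way, take the minimum over keys at most $\mathsf{last}(v,x)$, and add $\Delta(v)$. The column between $u$ and $v$ divisible by the highest power of two is used in both operations, so the answer is correct.

It remains to compute $\mathsf{first}$. The computation of $\mathsf{last}$ is symmetric: reversing the strings preserves self-edit distance and shifts the band by at most $k$.

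**Greedy walks.** The *greedy walk* takes the diagonal edge if it is $+$free and the vertical edge otherwise. By induction on the column, it enters each column in the smallest row reachable by a $+$free path.

Set $\beta=2^{\lceil\sqrt{\log k}\rceil}$, $\ell_0=k$, and $\ell_{j+1}=\lceil\ell_j/\beta\rceil$, stopping at $1$. There are $O(\sqrt{\log k})$ levels. At level $j$, split both strings by Fact 3.1(4) with parameter $\ell_j$, and give equal phrases equal identifiers. A phrase of $X$ and a phrase of $Y$ span a *box*.

If the walk enters a box at its top or left side, its relative exit point depends only on the two identifiers and its relative entry point. We memoize these *crossings*.

The level-$j$ procedure follows the walk until it reaches a given column or row. It handles the first box by a call to level $j+1$. It then applies crossings as long as they end before both limits, and it handles the last box by another call to level $j+1$. A crossing needed for the first time is also computed at level $j+1$. The last level proceeds edge by edge.

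A call to level $j+1$ stays in one level-$j$ box, so it uses $O(\beta)$ crossings. Apart from computing new crossings, a call at any level $j\ge1$ thus takes $\widetilde O(\beta\,2^{O(\sqrt{\log k})})=\widetilde O(k^{o(1)})$ time.

At level $0$, only $O(n)$ band vertices lie on sides of boxes. We precompute their crossings, and pointers that skip $2^i$ crossings for every $i$. We stop when the walk leaves the band or reaches the border of the graph. A level-$0$ call then needs $O(\log n)$ jumps and two calls to level $1$.

**Counting crossings.** The lengths $\ell_j$ sum to $O(k)$. Hence, in every box that we touch, the phrases start at most $ck$ apart, for a constant $c\ge2$. As in [CKW23], replace the phrase that starts later by its source until one phrase is fresh. This preserves the identifiers and the bound $ck$.

There are $O(k)$ fresh phrases, each with $O(k/\ell_j)$ possible partners. Each resulting box has $O(\ell_j)$ entry points. We therefore compute $O(k^2)$ crossings per level. ∎

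### 4.3 Computing the Distance

*Proof of Lemma 4.1.* Insert the origin with value $0$, and let $\mathsf{Eval}$ be infinite outside the band. Process the budgets in increasing order of $p+q$. For each budget, find $x_{p,q}$ and insert every band vertex $u\in C(p,q)$ with the value

$$\min_{a\to u}\big(\mathsf{Eval}(a)+w(a\to u)\big).$$

Every finite stored value is the cost of a path, so $\mathsf{Eval}\ge D$ at all times. We prove the following by induction on $s$: once all budgets with sum less than $s\le2k$ are processed, $\mathsf{Eval}(v)=D(v)$ whenever $2D(v)\le s$.

If a canonical path to $v$ is free, the origin gives the correct value. Otherwise, take $(p,q)$, $a$, and $u$ from Lemma 4.3. When this budget was processed, $\mathsf{Eval}$ was exact on $R(p,q)$ by induction, because $2D\le p+q$ on that set. Thus, $u$ was inserted with value $D(u)$, which gives $\mathsf{Eval}(v)=D(v)$.

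We find $x_{p,q}$ by binary search. Since $\mathsf{Eval}$ is exact on $R(p,q)$ and never too small, one query decides whether a vertex belongs to $R(p,q)$. To test a column $x$, find the last row $y$ with $2\Delta(x,y)\le q-p$, or set $y=-1$ if there is none. We use Lemma 4.2(1) and $E^--E^+=2\Delta$. If the column has a member in a row at most $y$, then $(x,y)$ is a member. If it has one in a later row, then $(x,y+1)$ is a member. Two queries therefore suffice.

In total, we perform $\widetilde O(k^2/\delta)$ operations, and the distance is $\mathsf{Eval}(|X|,|Y|)$. To recover an alignment, record the minimizers and expand each free path by a greedy walk followed by gap edges. This takes $O(n)$ time. ∎

We remove the assumption on self-edit distance by divide and conquer and by doubling the weights. Both steps adapt ideas of [CKW23, GK25].

**Lemma 4.5.** *Given an alignment of cost $c$, we can compute an optimal alignment in time $\widetilde O(n+c^{2+o(1)}/\delta)$.*

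*Proof.* If $c=0$, we are done. Otherwise, let $e$ be the first edge at which the accumulated cost exceeds $c/2$. Recursively replace the parts before and after $e$ by shortest paths $P_1$ and $P_2$. Write $P=P_1eP_2$, and let $x$ be the column where $e$ starts.

On an optimal alignment, let $s$ be the last vertex of $P_1$ and $t$ the first vertex of $P_2$. We may assume that this alignment follows $P$ before $s$ and after $t$. Between them, it either equals $e$ or shares no edge with $P$. In the first case, $P$ is optimal. In the second, the fragment of $X$ between $s$ and $t$ has self-edit distance at most $2c$ by Fact 3.1(2).

By binary search, find the longest fragments $X[x^-..x)$ and $X[x..x^+)$ with self-edit distance at most $2c$. By monotonicity, it suffices to optimize the part of $P$ in columns $[x^-..x^+]$. Its two fragments have self-edit distance at most $4c$ and $6c$, so Lemma 4.1 applies with $k=\lceil6c\rceil$.

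At recursion depth $i$, there are at most $2^i$ instances, each of cost at most $c/2^i$, with total length $O(n)$. Summing gives the bound. ∎

*Proof of Main Theorem 2.* Try $k=1,2,4,\ldots$, and switch to the quadratic dynamic program if $k>n$. Define $w_j=\min\{\lceil w\rceil,2^j\}$, which we can evaluate by binary search. Rounding and truncation preserve $w(a,b)\ge|g(a)-g(b)|$, so each $w_j$ is $1$-separated. Also, $w_{j+1}\le2w_j$ and $w_j\le2w$.

Compute an optimal alignment for the unit costs $w_0$ by [LV88], and then for $w_1,w_2,\ldots$ by Lemma 4.5. Abandon the guess if an optimum exceeds $2k$. This cannot happen if $k\ge\mathsf{ed}^w(X,Y)$.

Once $2^j>2k$, the alignment uses no truncated weight, so it costs at most $2k$ under $w$. A last application of Lemma 4.5 finishes the computation. ∎

## 5 Fine-Grained Lower Bounds and the $d$-OV Hypothesis

> **$d$-Orthogonal Vectors ($d$-OV)**
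> **Input:** $d$ lists, each of $M$ vectors in $\{0,1\}^m$.
> **Task:** Decide whether one can choose a vector from each list so that, in every coordinate, some chosen vector is zero.

**Hypothesis 5.1** ($d$-OV Hypothesis). *For every integer $d\ge2$ and every $\eta>0$, no algorithm solves $d$-OV in time $M^{d-\eta}m^{O(1)}$.*

SETH implies this hypothesis: split the variables into $d$ blocks and record which clauses each partial assignment leaves unsatisfied [Wil05, VW18].

We assume below that $M$ is large and $m\le M^{1/3}$. Otherwise, exhaustive search takes $m^{O(1)}$ time.

## 6 From Orthogonal Vectors to Batched Lane Programs

A *track* is a binary sequence $Z$ indexed by the nonnegative integers. A *lane program* consists of a target lane $L$ and $N$ instructions, numbered from zero. A *route* starts in lane $0$, executes the instructions in order, and must end in lane $L$. There are two kinds of instructions.

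- At a *fork*, the route may increase its lane by one, at no cost.
- At a *toll* $(Z,u)$ in position $t$, a route in lane $y$ pays the *price* $u\in\mathbb R\cup\{\infty\}$ if $Z[t+y]=1$.

The *value* of a program is the least cost of a route. A *batch* is a sequence of programs that differ only in the tracks of tolls with infinite price. This section proves the following result.

**Theorem 6.1.** *Fix integers $I\ge1$ and $0\le J\le I/2$, and let $d=2I+J$. From a $d$-OV instance, we can construct an integer $\tau$ and a batch of $Q=O(M^{2J})$ programs such that some program has value at most $\tau$ if and only if the instance has a solution. Moreover:*

- *$L\le N\le M^{I+6}$, and the batch uses $O(\log M)$ tracks;*
- *consecutive programs differ in at most $\chi=M^{I-2J+1}$ tolls, and each program has at least $\chi$ tolls;*
- *all prices lie in $\{\pm u_1,\pm u_2,\infty\}$ for two positive integers $u_1,u_2$;*
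- *$u_1,u_2,|\tau|\le M^{O(I)}$, and the construction takes $\widetilde O(QN)$ time.*

Hidden constant factors may depend on $I$.

### 6.1 Charging Costs with Two Prices

Let $F_1=F_2=1,F_3=2,\ldots$ be the Fibonacci numbers, with $F_0=0$. Set $\gamma_{J+1}=1$, and let $\gamma_{j-1}$ be the smallest Fibonacci number that is at least $(2M+1)\gamma_j$. Then $\gamma_j=\Theta(M^{J+1-j})$. Write $U=\gamma_0=F_r$, and take $u_1=F_r$ and $u_2=F_{r+1}$.

The *norm* $\|z\|$ of an integer $z$ is the least number of terms $\pm u_1,\pm u_2$ that sum to $z$. The identity

$$F_rF_{r-i+1}-F_{r+1}F_{r-i}=(-1)^{r-i}F_i$$

gives $\|F_i\|=O(U/F_i)$ for $1\le i\le r$. Every remainder modulo $U$ is a sum of distinct Fibonacci numbers. Hence,

$$\|\gamma_j\|=O(M^j)\qquad\text{and}\qquad\|z\|=O(U+|z|/U).\tag{1}$$

Consecutive tolls *charge* a function $f$ if a route in lane $y$ pays $f(y)$ for them in total.

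**Lemma 6.2.** *At any position in a program, the following can be done with $O(1)$ tracks.*

1. *Any set of lane residues modulo $P$ can be forbidden by $P$ tolls of infinite price. We call these tolls a gate.*
2. *An integer function with period $P$ and values of norm at most $z$ can be charged by $Pz$ tolls.*
3. *For an integer $1\le\theta\le U$, the function $\pm\theta y\,[y\text{ odd}]$ can be charged on lanes $[0..L]$ by $O(L+U^2)$ tolls.*

*In items 1 and 2, the tracks depend only on $P$.*

*Proof.* With the track $x\mapsto[P\text{ divides }x]$, each of $P$ consecutive tolls affects a different residue class of lanes. Unneeded tolls read the all-zero track. One such pass proves item 1, and $z$ passes prove item 2.

For item 3, write $\theta y=(\theta y\bmod U)+U\lfloor\theta y/U\rfloor$. Restricted to odd lanes, the first term has period $2U$ and norm $O(U)$, so item 2 applies.

The second term is a sum of functions $U[y\ge y_0][y\text{ odd}]$ for distinct $y_0\in[1..L]$. Reserve $L$ tolls in positions $[x_0-L..x_0)$. The toll in position $x_0-y_0$ charges the term for $y_0$, using one of the tracks $[x\ge x_0][x\text{ even}]$ and $[x\ge x_0][x\text{ odd}]$. ∎

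A *switch for $f$* consists of a fork, a gate that admits one parity, tolls that charge $f(y)[y\text{ odd}]$, another fork, and a gate that admits even lanes. The switch is *on* if its first gate admits odd lanes.

Suppose that a route enters in an even lane $y$. If the switch is off, the route stays in lane $y$ and pays nothing. If it is on, the route pays $f(y+1)$ and leaves in lane $y+2$. Toggling a switch changes two tolls.

### 6.2 Prisms

A sequence of instructions is a *prism with unit $h$ and slopes $\lambda_0<\dots<\lambda_{S-1}$* if it has the following property. From any lane $y$ divisible by $h$, the lanes reachable at finite cost are exactly $y+ah$ for $a\in[0..S]$, and the least cost of reaching $y+ah$ is

$$c(a)=h(\lambda_0+\dots+\lambda_{a-1}).$$

**Lemma 6.3.** *For each $j\in[0..J+1]$, there is a prism with $O(M^{j+2})$ instructions, unit $2^j$, and $M^j$ integer slopes in $[0,U]$ that pairwise differ by at least $\gamma_j$.*

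*Proof.* For $j=0$, take one fork, whose slope is $0$.

For $j\ge1$, let $\Pi$ be the previous prism, with unit $h=2^{j-1}$, slopes $\lambda_a$, and cost function $c$. For each $\mu\in[1..M]$, form a *cell* from four parts:

1. a copy of $\Pi$;
2. tolls that charge $2h\mu\gamma_j\,[y\equiv h\pmod{2h}]$;
3. another copy of $\Pi$;
4. a gate that admits the multiples of $2h$.

Define $c_\mu(a)=2c(a)+2h\mu\gamma_j[a\text{ odd}]$. Its increments are

$$c_\mu(a+1)-c_\mu(a)=2h\big(\lambda_a+(-1)^a\mu\gamma_j\big).$$

Since $\lambda_{a+1}-\lambda_a\ge(2M+1)\gamma_j$, the function $c_\mu$ is convex.

Suppose that a route enters the cell in a lane divisible by $2h$ and advances by $a_1h$ and $a_2h$ in the two copies. The gate forces $a_1+a_2=2a$ for an integer $a$, so $a_1$ and $a_2$ have the same parity. The least cost of such a route is

$$c(a_1)+c(a_2)+2h\mu\gamma_j[a_1\text{ odd}]=\tfrac12\big(c_\mu(a_1)+c_\mu(a_2)\big)\ge c_\mu(a),$$

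with equality for $a_1=a_2=a$. Thus, the cell is a prism with unit $2h$ and slopes $\lambda_a+(-1)^a\mu\gamma_j$.

Now concatenate the $M$ cells. The min-plus convolution of convex sequences merges their increments in sorted order. The result is therefore a prism with all $M^j$ of these slopes, which pairwise differ by at least $\gamma_j$. The smallest slope is $\lambda_0+\gamma_j\ge0$. By induction, the largest is at most $M(\gamma_1+\dots+\gamma_j)\le2M\gamma_1\le U$.

By (1), the second part of a cell needs $O(M^{j+1})$ tolls. The lengths thus satisfy $N_j\le M(2N_{j-1}+O(M^{j+1}))$, which gives $N_j=O(M^{j+2})$. ∎

### 6.3 Constructing the Batch

*Proof of Theorem 6.1.* Choose distinct primes $p_1,\dots,p_I\in[M,2M]$. Set

$$P=p_1\cdots p_I,\quad \ell=p_1\cdots p_J,\quad H=2m+2,\quad h=2^{J+1},\quad L=M^{I+5},\quad Q=\ell M^J.$$

Let $\Pi$ be the prism of Lemma 6.3 for $j=J+1$, with slopes $\lambda_a$ and cost function $c$. It has $M^{J+1}\ge H\ell$ slopes. For $\sigma\in[0..H)$, we say that lane $h(Hz+\sigma)$ has *index* $z$ and *state* $\sigma$.

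**Choosing vectors.** Call the first $I+J$ lists $A_1,\dots,A_I,A'_1,\dots,A'_J$. By repeating vectors, index $A_s$ and $A'_s$ by residues modulo $p_s$. Index the $M^I$ tuples of vectors from the remaining $I$ lists by pairs $(\alpha,b)\in[0..M^{I-J})\times[0..M^J)$.

A quadruple $(j,i,\alpha,b)$ *chooses* the vectors $A_s[j]$, the vectors $A'_s[j+i]$, and the tuple $(\alpha,b)$. By the Chinese Remainder Theorem, every choice of $d$ vectors arises for some $j\in[P..2P)$ and $i\in[0..\ell)$.

For $q\in[1..Q]$, program $q$ uses

$$i=q\bmod\ell,\qquad\lambda=\lambda_{Hi},\qquad b_\alpha=\lfloor(q+\alpha)/\ell\rfloor\bmod M^J.$$

For each $\alpha$, the pair $(i,b_\alpha)$ takes every possible value as $q$ varies.

**The program.** It has six parts.

1. There are $2hHP$ forks, followed by a gate for even lanes.
2. For each power of two $\theta\le U$, there is a switch for $\theta y$. It is on if $\theta$ occurs in the binary expansion of $\lambda$. A gate for state $0$ follows.
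3. There are $T$ *rounds*, numbered from $1$ and specified below. Each consists of $\Pi$ and a gate.
4. There is a gate for state $2m$, followed by switches for $-\theta y$, set as in part 2.
5. There are switches for constant powers of two, set below.
6. There are $L$ forks.

The rounds form one *group* for each $\alpha$. Each group has one *phase* for each coordinate $e\in[0..m)$. A phase consists of an opening round, then $p_s$ consecutive rounds assigned to $s$ for each $s\in[1..I]$, and a closing round.

The last gate of a group admits only states $0$ and $2m$. Every other gate in part 3 admits all even states. In phase $e$ of group $\alpha$, the gate of round $t$ also admits state $2e+1$ at index $z$ in these cases:

- it is the opening round, and a vector of the tuple $(\alpha,b_\alpha)$ is zero at $e$;
- the round is assigned to $s$, we have $t\equiv0\pmod{p_s}$, and $A_s[z]$ is zero at $e$;
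- the round is assigned to $s\le J$, we have $t\equiv1\pmod{p_s}$, and $A'_s[z]$ is zero at $e$.

No other lanes are admitted. Each of these gates has period $hH$ or $hHp_s$.

**The threshold.** Consider a route of finite cost. Suppose that it enters part 3 in lane $y_0$, advances by $a_th$ in round $t$, and leaves in lane $y_T$. Parts 2 and 4 together cost $\lambda(y_0-y_T)+C_q$, where $C_q$ depends only on $q$ and $|C_q|=O(U\log U)$. For given advances $a_t$, the least cost of parts 1–4 is therefore

$$C_q+\sum_{t=1}^T\big(c(a_t)-\lambda ha_t\big).$$

The slopes are distinct and $\lambda=\lambda_{Hi}$. Hence, each summand is minimal exactly when $a_t\in\{Hi,Hi+1\}$. Call a route of finite cost *tight* if this holds for all $t$.

Let $\tau_q=C_q+T(c(Hi)-\lambda hHi)$ and $\tau=\max_q\tau_q$. Set part 5 to charge $\tau-\tau_q$. Then program $q$ has value at most $\tau$ if and only if it has a tight route.

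**Correctness.** On a tight route, the state stays the same or increases by one in each round. It never wraps around, since state $2m+1$ is forbidden. If the initial index is $j$, the index after round $t$ is thus $j+ti$.

The state rises from $0$ to $2m$ within a single group $\alpha$. For each coordinate $e$, the route passes a gate of that group in state $2e+1$. Modulo $p_s$, its index is $j$ when $t\equiv0$ and $j+i$ when $t\equiv1$. The gate therefore certifies that a vector chosen by $(j,i,\alpha,b_\alpha)$ is zero at $e$. These vectors form a solution.

Conversely, let $(j,i,\alpha,b)$ choose a solution. Take a program with this $i$ and with $b_\alpha=b$. Part 1 lets us enter part 3 at index $j$. Stay in state $0$ until group $\alpha$. In its phase $e$, move to state $2e+1$ in a round that admits it, and to $2e+2$ in the next round. Afterwards, stay in state $2m$ and reach lane $L$ in part 6. This route is tight.

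**Size.** We have $T=O(mM^{I-J+1})$, so parts 1 and 3 have $O(mM^{I+4})$ instructions. In particular, fewer than $L$ forks precede part 6, and $|\tau_q|=O(UL)$.

There are $O(\log M)$ switches. By (1) and Lemma 6.2, each has length $O(L+U^2)=O(L)$, where we use $2J\le I$. Thus, $N\le M^{I+6}$. We use $O(1)$ different periods and two further tracks per linear switch. A single linear switch already contains $L\ge\chi$ tolls.

From $q-1$ to $q$, the value $b_\alpha$ changes only if $\ell$ divides $q+\alpha$. This holds for at most $M^{I-2J}$ groups. Each has $m$ opening gates of length $hH$. Including the switches, $O(m^2M^{I-2J}+\log M)\le\chi$ tolls change. ∎

## 7 From Batched Lane Programs to Bounded Weighted Edit Distance

Take the batch of Theorem 6.1. Replacing a toll $(Z,-u)$ by $(1-Z,u)$ adds $u$ to the cost of every route. After adjusting $\tau$, we may therefore assume that all prices are positive. We may also assume $\tau\ge0$, since otherwise the answer is no.

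### 7.1 Programs as Embeddings

Let the tracks be $Z_1,\dots,Z_{f-1}$, with $f\ge3$. We use three *heavy* letters $\#,\mathtt0,\mathtt1$. The *light* letters are $\mathtt c$, $\mathtt b$, and a *reader* $\mathtt r_u$ for each price $u$, including $\infty$.

The string $Y$ is the concatenation of the *frames*

$$\#\,Z_1[x]\cdots Z_{f-1}[x]\qquad\text{for }x\in[0..N+L).$$

The string $X_q$ has one *word* of length $f$ for each instruction of program $q$:

$$\text{fork}\mapsto\mathtt c\,\mathtt b^{f-2}\,\mathtt c,\qquad\text{toll }(Z_i,u)\mapsto\mathtt c\,\mathtt b^{i-1}\,\mathtt r_u\,\mathtt b^{f-1-i}.$$

For a parameter $B>0$, define a table $\rho$ on pairs of a light and a heavy letter. Its only nonzero entries are

$$\rho(\mathtt c,\mathtt0)=\rho(\mathtt c,\mathtt1)=\rho(\mathtt r_\infty,\mathtt1)=B,\qquad\rho(\mathtt r_u,\mathtt1)=u\quad\text{for finite }u.$$

An *embedding* is a strictly increasing map from the positions of $X_q$ to those of $Y$. Its cost is the sum of $\rho$ over the paired letters. A $\#$ is *covered* if a $\mathtt c$ is mapped to it. An embedding is *regular* if every $\#$ is covered and no $\mathtt r_\infty$ is mapped to $\mathtt1$.

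Let $\varphi$ be the number of forks, and set $B_0=B(\varphi-L)$.

**Lemma 7.1.** *For any lane program:*

1. *an embedded toll word either fills one frame exactly or spans an uncovered $\#$;*
2. *the costs of regular embeddings are exactly the numbers $B_0+z$, where $z$ is the finite cost of a route.*

*Proof.* Consider the positions after the image of a toll word's first letter, up to the image of its last. No $\mathtt c$ is mapped there, so any $\#$ among them is uncovered. If there is none, all $f$ letters lie in one frame. This proves item 1.

In a regular embedding, exactly $(N+\varphi)-(N+L)$ letters $\mathtt c$ pay $B$. By item 1, every toll word fills a frame. Consider the $j\ge0$ forks between two consecutive tolls, or between a toll and an end of the program. The corresponding part of $Y$ has at least $j$ frames because of their length. It has at most $2j$ frames because each $\#$ is covered.

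Hence, there is a route such that the toll in position $t$ fills frame $t+y$, where $y$ is the route's lane. The readers pay exactly the cost of this route.

Conversely, given a route, map each toll word to the corresponding frame. A fork that keeps the lane fills one frame. A fork that increases the lane uses two frames and maps its last $\mathtt c$ to the second $\#$. ∎

Set $B=\tau+1$ and $\tau^*=B_0+\tau$. An irregular embedding pays $B$ at least $\varphi-L+1$ times, so it costs more than $\tau^*$. Thus, $X_q$ has an embedding of cost at most $\tau^*$ if and only if program $q$ has value at most $\tau$.

### 7.2 A Lower Bound for Nine Letters

We have five light and three heavy letters. The ninth letter is a separator $\diamond$.

Let $K\le M^{O(I)}$ be an integer larger than $\tau^*$ and all entries of $\rho$. Define a symmetric weight function as follows.

- Light letters and $\diamond$ have gap cost $1$. Heavy letters have gap cost $2$.
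- Distinct light letters are at distance $1$, and so are distinct heavy letters.
- For a light $a$ and a heavy $b$, set $w(a,b)=1+\rho(a,b)/K$.
- For every letter $a\ne\diamond$, set $w(\diamond,a)=1+g(a)$.

Without $\diamond$, all nonzero distances lie in $[1,2]$. Distances from $\diamond$ are lengths of paths through $\varepsilon$. Hence, $w$ is a metric.

The *excess* of an alignment of $X$ and $Y$ is its cost plus $g(X)-g(Y)$. It is a sum over the letters of the first string: deleting $a$ contributes $2g(a)$, and aligning $a$ with $b$ contributes $w(a,b)+g(a)-g(b)$. Insertions contribute nothing. For our metric, aligning a light $a$ with a heavy $b$ contributes $\rho(a,b)/K$. Every other substitution or deletion contributes at least one.

Set $X'_q=\mathtt0X_q\mathtt0$ and $Y'=\mathtt0Y\mathtt0$. For $q\in[1..Q)$, choose $\chi$ tolls that include all those where programs $q$ and $q+1$ differ. Replace their readers and the two outer letters of $X'_q$ by $\mathtt b$, and call the result $W_q$. The same replacements turn $X'_{q+1}$ into $W_q$. Obtain $W_0$ from $X'_1$ and $W_Q$ from $X'_Q$ likewise, using any $\chi$ tolls.

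Both $W_{q-1}$ and $W_q$ contain $\chi+2$ more letters $\mathtt b$ than $X'_q$. Their distance from $X'_q$ is thus exactly $\chi+2$, and the least excess is $\iota=\chi+4$.

We combine the strings by the interleaving of [CKW23, Section 7], with runs of one letter in place of their separators of distinct letters. Let $R=Q\iota+g(W_0)+g(Y')$ and $V=\diamond^RY'\diamond^R$. Define

$$\hat X=X'_1\,V\,X'_2\,V\cdots V\,X'_Q,\qquad\hat Y=W_0\,V\,W_1\,V\cdots V\,W_Q.$$

The maximal fragments without $\diamond$ are *blocks*, numbered from zero in each string. We consider only alignments that never substitute a $\diamond$, since a deletion and an insertion have the same total cost.

If a letter of block $a$ of $\hat X$ is aligned with one of block $b$ of $\hat Y$, the pair has *shift* $b-a$. A block $X'_q$ is *cheap* if its letters contribute less than $\iota$ to the excess.

**Lemma 7.2.** *In an alignment of excess less than $Q\iota$, all shifts lie in $\{0,1,2\}$ and never decrease. If there are $j\ge1$ cheap blocks, then at least $j-1$ blocks $Y'$ of $\hat X$ have all their letters deleted or aligned with light letters.*

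*Proof.* We have $g(\hat Y)-g(\hat X)\le2R+g(W_0)+g(Y')$, so the cost is less than $3R$. The alignment inserts $2R$ more separators than it deletes. It therefore deletes fewer than $R/2$ of them.

Between any two aligned pairs of block letters, $\hat Y$ must consequently contain at least as many runs $\diamond^R$ as $\hat X$. The same holds before the first pair and after the last. This proves the claim on shifts.

Suppose that all pairs of $X'_q$ have shift $0$, or that all have shift $2$. Then the block is aligned within $W_{q-1}$ or within $W_q$, so it is not cheap. A cheap block thus has a pair of shift at most $1$ and a pair of shift at least $1$.

Between the first and last cheap blocks, all shifts therefore equal $1$. The blocks $Y'$ in this range can be aligned only with strings $W_q$, whose letters are light. ∎

**Lemma 7.3.** *There is an alignment of $\hat X$ and $\hat Y$ with excess at most $(Q-1)\iota+\tau^*/K$ if and only if some $X_q$ has an embedding of cost at most $\tau^*$.*

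*Proof.* Given the embedding, align the blocks before $X'_q$ with shift $0$ and those after it with shift $2$. Match all separators of $\hat X$. Align $X'_q$ with shift $1$, matching its outer letters and following the embedding in between. This gives the claimed excess.

Conversely, consider an alignment with this excess. All contributions are nonnegative, so there are $j\ge1$ cheap blocks. Let $z$ be their total contribution. Each block $Y'$ from Lemma 7.2 contributes at least $2|Y'|\ge\iota+1$. The excess is thus at least

$$(Q-j)\iota+(j-1)(\iota+1)+z=(Q-1)\iota+(j-1)+z.$$

Hence, $j=1$ and $z\le\tau^*/K<1$. The cheap block $X'_q$ has no deletions, and its outer letters are matched. They are heavy, so they have shift $1$. The letters between them give an embedding of $X_q$ into $Y$ of cost $Kz\le\tau^*$. ∎

*Proof of Main Theorem 1.* Set $\hat k=(Q-1)\iota+\tau^*/K+g(\hat Y)-g(\hat X)$. By Theorem 6.1, Section 7.1, and Lemma 7.3, the $d$-OV instance has a solution if and only if $\mathsf{ed}^w(\hat X,\hat Y)\le\hat k$.

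We have $|Y|=O(M^{I+6}\log M)$ and $Q\iota=O(M^{I+1})$. Therefore,

$$\hat k<3R\le M^{I+7}\qquad\text{and}\qquad|\hat X|,|\hat Y|\le M^{I+2J+7}.$$

Assume $\eta<1$. Choose $I\ge25/\eta$ and $J=\lfloor I(1-\kappa)/(2\kappa)\rfloor$. Then

$$2J\le I,\qquad I+2J\le I/\kappa,\qquad I\left(\tfrac1{2\kappa}+\tfrac32\right)\le d+1.$$

For $n=\lceil M^{(I+7)/\kappa}\rceil$, both strings have length at most $n$, and $\hat k\le n^\kappa$. The denominator $K$ has $O(\log n)$ bits.

An algorithm with running time $O(n^{0.5+1.5\kappa-\eta})$ would decide the instance in time $O(M^{d+19-\eta I})=O(M^{d-1})$. Building the strings takes $\widetilde O(M^{I+2J+7})=O(M^{d-1})$ time. This contradicts Hypothesis 5.1. ∎

### 7.3 A Lower Bound for Fixed Weight Functions

The weights above depend on the input size. We now simulate each small price by many fixed prices whose sum nearly cancels.

**Lemma 7.4.** *Fix an integer $\nu\ge2$, and let $\zeta=2^{1/\nu}$. For every $z\in[0,\frac12]$ and $j\ge1$, we can compute a sum of $O(3^j)$ terms $\pm\zeta^i$, with $i\in[0..\nu)$, that is within $\nu^{-j}$ of $z$. All its partial sums lie in $[-2,2]$.*

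*Proof.* Expand $z$ greedily in the first $j$ powers of $\zeta-1\le1/\nu$. The digits are bounded by a constant, and the error is less than $(\zeta-1)^j$. Since $\zeta^\nu=1+1$, multiplication by $\zeta-1$ at most triples the number of terms.

Each term has absolute value less than $2$. While terms of both signs remain, take a negative term if the current sum is nonnegative, and a positive term otherwise. The remaining terms move the sum monotonically to its final value, which lies in $[-1,1]$. ∎

*Proof of Main Theorem 3.* Choose $I$ and $J$ as above, with $I$ depending only on $\eta$. Start from the batch with positive prices, and let $K=2(N\max\{u_1,u_2\}+\tau+1)$.

As $NK\le M^{O(I)}$, we can fix $\nu$, depending only on $I$, so that Lemma 7.4 approximates $u_1/K$ and $u_2/K$ within $1/(3NK)$ using fewer than $M$ terms each.

**Programs with fixed prices.** Replace each fork by $M$ forks and the target lane by $ML$. Replace each toll $(Z,u)$ by a *bundle* of $M$ tolls, numbered from zero.

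Toll $0$ has infinite price and the track $[M\text{ does not divide }x]$. The next tolls carry the terms approximating $u/K$, or a single infinite price if $u=\infty$. Among these, toll $i$ reads the track

$$x\mapsto Z[\lfloor(x-i)/M\rfloor],$$

where negative indices give zero. Any remaining tolls read the zero track.

Toll $0$ forces the lane to be a multiple of $M$. Routes of finite cost thus correspond to original routes, with lanes multiplied by $M$. Their costs are divided by $K$, up to an error of at most $1/(3K)$. The threshold $\tau'=(\tau+\frac12)/K<1$ therefore preserves the answer.

Encode the new batch as in Section 7.1 with $B=20$, and redefine $B_0$ accordingly. The table $\rho$ is now fixed and has entries in $[-2,20]$.

**Partial embeddings.** A *partial embedding* may omit letters of $X_q$ at a cost of $40$ each. We claim that a partial embedding of cost at most $B_0+\tau'$ is a regular embedding.

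A *fault* is an omitted letter, an uncovered $\#$, or an $\mathtt r_\infty$ mapped to $\mathtt1$. Suppose that there are $F\ge1$ faults. Counting the letters $\mathtt c$ as in Lemma 7.1 shows that the cost, apart from finite prices, is at least $B_0+20F$.

Consider a bundle. Let $F'$ count its omitted letters and the uncovered letters $\#$ that its image spans. If consecutive words of the bundle fill consecutive frames, then those carrying terms all read the same bit of $Z$. Such a run contributes at least $-4$ by Lemma 7.4.

If $F'=0$, the whole bundle is one such run and contributes at least $-1/(3NK)$. Otherwise, Lemma 7.1(1) shows that it splits into at most $F'+1$ runs and at most $F'$ other words. It then contributes at least $-4(F'+1)-2F'\ge-10F'$.

No fault is counted for two bundles. The total cost is thus at least $B_0+10F-1>B_0+\tau'$, which proves the claim.

**Combining the strings.** Change the weights of Section 7.2 in two places: heavy letters have gap cost $100$, and

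$$w(a,b)=w(b,a)=59+\rho(a,b)\qquad\text{for light }a\text{ and heavy }b.$$

This function is normalized and depends only on $\nu$. Aligning a light $a$ with a heavy $b$ contributes $\rho(a,b)-40\ge-42$ to the excess. All other contributions are nonnegative. A heavy letter that is deleted or aligned with a light letter contributes at least $100$.

Build $\hat X$ and $\hat Y$ as before, but without the outer letters. Thus, $X'_q=X_q$, $Y'=Y$, and $\iota=\chi$. The proof of Lemma 7.2 applies unchanged. Write $x=|X_q|$, so that $\iota\le x\le|Y|$. Set the threshold on the excess to

$$(Q-1)\iota+z^*,\qquad\text{where }z^*=B_0+\tau'-40x<0.$$

An embedding of cost at most $B_0+\tau'$ gives an alignment within this threshold, as in Lemma 7.3.

Conversely, an alignment within the threshold has $j\ge1$ cheap blocks. By Lemma 7.2, its excess is at least

$$(Q-j)\iota-42jx+100(j-1)|Y|\ge(Q-1)\iota+(57j-99)x.$$

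Hence, $j=1$, and the cheap block contributes at most $z^*$. Its pairs of shift $1$ form a partial embedding of cost at most $z^*+40x=B_0+\tau'$. By the claim, this embedding is regular, so the program has value at most $\tau'$.

Both the number of instructions and the number of tracks grew by a factor of $O(M)$. The resulting rational threshold on the distance is thus at most $M^{I+9}$, and the strings have length at most $M^{I+2J+9}$. With $n=\lceil M^{(I+9)/\kappa}\rceil$, the hypothetical algorithm takes $O(M^{d+24-\eta I})=O(M^{d-1})$ time. The construction also takes $O(M^{d-1})$ time, which contradicts Hypothesis 5.1. ∎
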